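\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{MainTheorem}[Theorem]{Main Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{MainClaim}[Theorem]{Main Claim}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\tri}{\vartriangleleft}
\newcommand{\rest}{\upharpoonright}
\newcommand{\CC}{{\mathfrak C}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\Sk}{{\rm Sk}}
\newcommand{\ind}{\downarrow}

\title{Realising all NSOP${}_2$ types without filling a cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\v zamonja, Shelah and Usvyatsov proved that, under GCH, a
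$\tri^\ast$-maximal theory has SOP${}_2$. Their proof realises the types of an
NSOP${}_2$ theory one at a time, in models of size $\kappa$, and so it can handle
only $\kappa^+$ of them. We prove in ZFC that all the types over a model of size
$\kappa$, in all of its NSOP${}_2$ reducts, can be realised at once without
defining a given undefinable cut. The extension can also be made
$\kappa$-saturated, with its simple reducts as saturated as we wish. This extension
property characterises NSOP${}_2$. If $2^\kappa=\kappa^+$, it gives one
model with an unfilled cut in which all NSOP${}_2$ reducts are saturated.
For theories that are not simple, we do not remove GCH from the characterisation
of $\tri^\ast$-maximality itself.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

We study how much of a model can be saturated while a cut in a linear order is
kept unfilled. The question comes from the following order, introduced by Shelah
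in \cite{Sh500}. We use the form given in \cite{DzSh}.

\begin{Definition}
For complete theories $T_0,T_1$ and regular $\lambda,\mu$, we write
$T_0\tri^\ast_{\lambda,\mu}T_1$ if some theory $T^\ast$ of size
$<\min(\lambda,\mu)$ interprets both in such a way that, in every model of
$T^\ast$, the $\mu$-saturation of the model of $T_1$ implies the
$\lambda$-saturation of the model of $T_0$. We call $T^\ast$ a {\em witness}.
We write $\tri^\ast_\lambda$ for $\tri^\ast_{\lambda,\lambda}$, and
$T_0\tri^\ast T_1$ if $T_0\tri^\ast_\lambda T_1$ for all large regular $\lambda$.
\end{Definition}

Malliaris and Shelah \cite{MaSh1} proved in ZFC that theories with SOP${}_2$ are
$\tri^\ast$-maximal. There are two results in the other direction.

\begin{Theorem}\label{old}
(D\v zamonja--Shelah \cite{DzSh}, Shelah--Usvyatsov \cite{ShUs})
If $2^\kappa=\kappa^+$ for all large regular $\kappa$, then every
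$\tri^\ast$-maximal theory has SOP${}_2$.
\end{Theorem}

\begin{Theorem}\label{oldsimple}
(Malliaris--Shelah \cite{MaSh2}) For countable theories and countable witnesses,
no simple theory is $\tri^\ast$-above a theory that is not simple. In particular,
simple theories are not maximal.
\end{Theorem}

Ulrich \cite{Ul} obtained both results for the version of the order in which only
$\aleph_1$-saturated models of $T^\ast$ are considered. On the syntactic side, it
is now known that SOP${}_1$, SOP${}_2$ and SOP${}_3$ are equivalent for theories,
by Mutchnik \cite{Mu} and Chernikov \cite{Ch}.

Behind Theorem \ref{old} is a ZFC extension theorem, the Main Theorem in the last
section of \cite{DzSh}. It adds to a model of size $\kappa$ a realisation of
{\em one} type of an NSOP${}_2$ theory, while another type remains omitted. It can
be repeated only as long as the model has size $\kappa$. So if $2^\kappa>\kappa^+$,
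the construction may stop before it has realised even the types over the first
model. Our main result removes this bound on the number of types.

\begin{Definition}
Let $(I,<)$ be an infinite linear order definable in $M$. A {\em $\kappa$-cut} of
$M$ is a sequence $\bar J$ of intervals $J_i=[a_i,b_i]$ $(i<\kappa)$ with endpoints
in $M$, such that $a_i<a_j<b_j<b_i$ for $i<j$. A set {\em splits} $[a,b]$ if it is
an initial segment of $I$ that contains $a$ and not $b$. The cut is
{\em undefinable in} $N\succ M$ if no set definable with parameters in $N$ splits
all the $J_i$.
\end{Definition}

If the cut is undefinable in $N$, then $N$ omits $\{a_i<x<b_i:\,i<\kappa\}$, so
the order $I^N$ is not $\kappa^+$-saturated. By a {\em reduct} of $N$ we shall mean
a structure interpreted in $N$, possibly with parameters, whose theory $T$ has size
$<\kappa$. We denote it by $N^T$. As in \cite{DzSh}, its universe is a definable
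subset of $N$.

\begin{MainTheorem}\label{main}
Let $\kappa$ be regular and uncountable, and let $\mu$ be any cardinal. Suppose
that $T^\ast$ has Skolem functions, $|T^\ast|<\kappa$, and that $M\models T^\ast$
has size $\kappa$ and has an undefinable $\kappa$-cut $\bar J$.
\underline{Then} there is $N\succ M$ in which $\bar J$ is undefinable and such that
\begin{description}
\item[(a)] for every NSOP${}_2$ reduct $M^T$ of $M$, every type over $M^T$ is
realised in $N^T$,
\item[(b)] every simple reduct of $N$ is $\mu$-saturated,
\item[(c)] $N$ is $\kappa$-saturated.
\end{description}
\end{MainTheorem}

No cardinal arithmetic is assumed. The main point is (a), and there the class of
theories is optimal (Corollary \ref{char}). We also obtain stronger forms of the two
non-maximality results above. If $2^\kappa=\kappa^+$, one model works for all
NSOP${}_2$ reducts simultaneously (Corollary \ref{gch}). In ZFC, no amount of
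saturation of a countable simple theory forces a linear order to be
$\aleph_2$-saturated, whatever the size of the witness (Corollary \ref{simple}).

These results fall short of the statement one would most like, which is Theorem
\ref{old} in ZFC, asked for in \cite{MaSh2}. Clause (a) concerns types over $M$,
and that statement would require types over all subsets of $N$ of size $\kappa$.
We have neither proved nor refuted it. Observation \ref{limit} shows where our
method stops.

The use of undefinable cuts and of trees of elementary embeddings comes from
\cite{DzSh}. Restoring homogeneity by Ramsey's theorem after a type has been
realised is in the spirit of the generalised Ehrenfeucht--Mostowski models of
\cite{MaSh2}. What we add is a way of avoiding the intersection of the $2^\kappa$
clubs attached to the types. The embeddings are arranged in a product, with one
direction for each $\delta$ in a club, and each new element is held fixed only in
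the directions that belong to its own club. In \S\ref{frames} we develop these
products for arbitrary theories. In \S\ref{types} we use Kim-independence to show
that they accommodate NSOP${}_2$ types. The Main Theorem and its consequences are
proved in \S\ref{revisited}.

\begin{Convention}
The cardinal $\kappa$ is regular and uncountable. Unless we say otherwise, $T^\ast$
is a complete theory with Skolem functions and a definable infinite linear order
$(I,<)$. We work in a monster model $\CC$ of $T^\ast$, and $\Sk$ denotes the Skolem
hull. The types to be realised have finitely many variables, and formulae of a
reduct are identified with their translations. The notation $\bar\delta$ stands for
a finite increasing sequence $\delta_0<\dots<\delta_{n-1}$. Two sequences
$w,v\in{}^n\omega$ are {\em $i$-neighbours} if they differ at $i$ and nowhere else.
\end{Convention}

\section{On cuts and frames}\label{frames}

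We first note that undefinable cuts exist. We shall use repeatedly that no set
splits two disjoint intervals.

\begin{Claim}\label{exist}
If $|T^\ast|<\kappa$, every model of $T^\ast$ of size $\le\kappa$ has an
elementary extension of size $\kappa$ with an undefinable $\kappa$-cut.
\end{Claim}

\begin{proof}
Build a continuous elementary chain $\langle M_i:\,i<\kappa\rangle$ of models of
size $\kappa$ above the given model. Along the way list all sets definable over the
union as $\langle X_i:\,i<\kappa\rangle$, with $X_i$ definable over $M_i$.
Suppose that infinite intervals $J_j$ have been chosen for $j<i$. By compactness
there are two disjoint infinite closed intervals strictly inside all of them. Let
$J_i$ be one that $X_i$ does not split, and put its endpoints into $M_{i+1}$.
\end{proof}

In the rest of this section there is no restriction on $|T^\ast|$. Fix a
$\kappa$-cut $\bar J$ and a club $C\subseteq\kappa$.

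\begin{Definition}\label{frame}
Let $N$ be a model containing the endpoints of the $J_i$, and let
$N^\delta\subseteq N$ for $\delta\in C$.

\noindent(1) For $\bar\delta$ from $C$, a {\em $\bar\delta$-array} is a family
$\langle h_w:\,w\in{}^n\omega\rangle$ of elementary embeddings of $N$ into $\CC$
such that whenever $w,v$ are $i$-neighbours,
\[
h_w\rest N^{\delta_i}=h_v\rest N^{\delta_i}\quad\mbox{and}\quad
h_w(J_{\delta_i})\cap h_v(J_{\delta_i})=\emptyset .
\]
Here $h([a,b])$ means $[h(a),h(b)]$.

\noindent(2) We call $(N,\langle N^\delta:\,\delta\in C\rangle)$, or just $N$, a
{\em frame} if there is a $\bar\delta$-array for every $\bar\delta$ from $C$, and
every element of $N$ belongs to $N^\delta$ for club many $\delta$.

\noindent(3) A frame $N_1$ {\em extends} a frame $N_0$ if $N_0\prec N_1$ and
$N_0^\delta\subseteq N_1^\delta$ for all $\delta\in C$.

\noindent(4) Given $\bar\delta$ and $E\subseteq C$, an {\em $E$-face} is a subset
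of ${}^n\omega$ obtained by fixing the coordinates $i$ with $\delta_i\notin E$ and
letting the others vary.
\end{Definition}

It is essential that the sets $N^\delta$ are not required to increase with
$\delta$.

\begin{Observation}\label{basic}
(1) The cut $\bar J$ is undefinable in any frame.

\noindent(2) The union of a chain of frames, each extending the earlier ones, is a
frame.
\end{Observation}

\begin{proof}
(1) Suppose that $\psi(x,\bar d)$ splits every $J_i$. Choose $\delta\in C$ with
$\bar d\subseteq N^\delta$, and a $\langle\delta\rangle$-array
$\langle h_l:\,l<\omega\rangle$. As $h_0(\bar d)=h_1(\bar d)$, the set defined by
$\psi(x,h_0(\bar d))$ splits the disjoint intervals $h_0(J_\delta)$ and
$h_1(J_\delta)$, which is impossible.

(2) The existence of a $\bar\delta$-array for the union amounts to the consistency
of a set of formulae. Any finite subset of it concerns a single member of the chain.
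\end{proof}

The next claim is our means of extending frames. There is no bound on the size of
$S$ or of $N$, and the clubs $C_s$ may have empty intersection.

\begin{MainClaim}\label{extend}
Let $N$ be a frame. For $s\in S$, let $p_s(x_s)$ be a partial type over $N$ and let
$C_s\subseteq C$ be a club. Suppose that for every $\bar\delta$ from $C$ there is a
$\bar\delta$-array $\langle h_w:\,w\in{}^n\omega\rangle$ such that
\begin{equation*}
\bigcup_{w\in F}h_w(p_s)\mbox{ is consistent for every $s\in S$ and every
$C_s$-face $F$.}\tag{$\ast$}
\end{equation*}
\underline{Then} some frame extending $N$ realises all the $p_s$.
\end{MainClaim}

\begin{proof}
{\bf Stage A}. Take the tuples $x_s$ to be disjoint and let
$\bar x=\langle x_s:\,s\in S\rangle$. Let $Q$ be the compact space of complete
types $q(\bar x)$ over $N$ that contain every $p_s$. For $q\in Q$ and $\bar\delta$
from $C$, define a set $\Sigma(q,\bar\delta)$ of formulae in the variables $x^w_s$
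and $y^w_d$, where $w\in{}^n\omega$, $s\in S$ and $d\in N$. It consists of
\begin{description}
\item[(i)] $\psi(\bar x^w,y^w_{\bar d})$, for all $w$ and all
$\psi(\bar x,\bar d)\in q$,
\end{description}
and, for all $i<n$ and all $i$-neighbours $w,v$, of
\begin{description}
\item[(ii)] $y^w_d=y^v_d$ for $d\in N^{\delta_i}$, and $x^w_s=x^v_s$ for those $s$
with $\delta_i\in C_s$,
\item[(iii)] $[y^w_a,y^w_b]\cap[y^v_a,y^v_b]=\emptyset$, where
$[a,b]=J_{\delta_i}$.
\end{description}
Let $Q_{\bar\delta}$ be the set of $q\in Q$ for which $\Sigma(q,\bar\delta)$ is
consistent. It is closed, because an inconsistency uses only finitely many formulae
of $q$. If $\bar\delta$ is a subsequence of $\bar\varepsilon$, then
$Q_{\bar\varepsilon}\subseteq Q_{\bar\delta}$, as we see by setting the extra
coordinates equal to $0$.

{\bf Stage B}. We show that $Q_{\bar\delta}\neq\emptyset$. Take an array satisfying
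$(\ast)$. For each $s$ and each $C_s$-face $F$ choose a realisation of
$\bigcup_{w\in F}h_w(p_s)$, and let $c^w_s$ be this realisation for all $w\in F$.
Put $\bar c^w=\langle c^w_s:\,s\in S\rangle$. The assignment
$x^w_s\mapsto c^w_s$, $y^w_d\mapsto h_w(d)$ satisfies (ii) and (iii), and for each
$w$ the type
\[
q_w=\{\psi(\bar x,\bar d):\ \CC\models\psi[\bar c^w,h_w(\bar d)]\}
\]
belongs to $Q$.

Let $\Delta$ be a finite set of formulae over $N$ and let $0<m<\omega$. Colour $w$
by $q_w\cap\Delta$. By the product Ramsey theorem there is a monochromatic set
$A_0\times\dots\times A_{n-1}$ with all $|A_i|=m$. Let $q_{\Delta,m}=q_w$ for some
$w$ in this set, and let $q\in Q$ be a cluster point of the net
$\langle q_{\Delta,m}\rangle$.

A finite subset of $\Sigma(q,\bar\delta)$ mentions only $w\in{}^nm$ for some $m$,
and only formulae from some finite $\Delta\subseteq q$. Choose
$\Delta'\supseteq\Delta$ and $m'\ge m$ with $\Delta\subseteq q_{\Delta',m'}$. Then
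$\Delta\subseteq q_w$ for every $w$ in the monochromatic set chosen for
$(\Delta',m')$. After renumbering each $A_i$ as $\{0,\dots,m'-1\}$, our assignment
satisfies the given finite subset. Hence $q\in Q_{\bar\delta}$.

{\bf Stage C}. By compactness some $q$ belongs to every $Q_{\bar\delta}$. Let
$\bar c=\langle c_s:\,s\in S\rangle$ realise $q$, and put
\[
N_1=\Sk(N\cup\bar c),\qquad
N_1^\delta=\Sk\big(N^\delta\cup\bigcup\{c_s:\,\delta\in C_s\}\big).
\]
An element of $N_1$ is generated by finitely many elements of $N$ and finitely many
$c_s$, so it belongs to $N_1^\delta$ for club many $\delta$. By (i), a realisation
of $\Sigma(q,\bar\delta)$ gives elementary maps defined on $N\cup\bar c$, one for
each $w$. They extend uniquely to $N_1$, and by (ii) and (iii) the extensions form a
$\bar\delta$-array.
\end{proof}

For the first application we need two standard properties of simple theories, see
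\cite{Wa}.

\begin{Fact}\label{simplefacts}
Let $T$ be simple.

\noindent(1) For every complete type $p$ there is a subset of its domain, of size
$\le|T|$, over which $p$ does not fork.

\noindent(2) If a partial type $\pi(x,e_0)$ does not fork over $A$ and
$\langle e_l:\,l<\omega\rangle$ is indiscernible over $A$, then
$\bigcup_{l<\omega}\pi(x,e_l)$ is consistent and does not fork over $A$. The tuples
$e_l$ may be infinite.
\end{Fact}

\begin{Claim}\label{saturate}
For every $\mu$, every frame extends to a $\kappa$-saturated frame all of whose
simple reducts are $\mu$-saturated.
\end{Claim}

\begin{proof}
By Observation \ref{basic}(2) and the usual chain construction, it suffices to
realise one type $p$ in an extension of a given frame $N$, in each of the following
two cases. Note that a set $A\subseteq N$ of size $<\kappa$ is contained in
$N^\delta$ for all $\delta$ in some club $C_A\subseteq C$. In any array, the maps
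$h_w$ with $w$ in a given $C_A$-face then agree on $A$.

\underline{Case 1}. $p$ is a type of $T^\ast$ over a set $A$ of size $<\kappa$.
Then $h_w(p)$ is constant on each $C_A$-face, so Main Claim \ref{extend} applies.

\underline{Case 2}. $p$ is a complete type over a simple reduct $N^T$. Choose
$A_0\subseteq N^T$ of size $<\kappa$ over which $p$ does not fork, and let $A$
consist of $A_0$ and the parameters of the interpretation. Fix $\bar\delta$. By the
product Ramsey theorem and compactness, there is a $\bar\delta$-array such that for
finite $u_i\subseteq\omega$ the type of
\[
\langle h_w(N):\,w\in u_0\times\dots\times u_{n-1}\rangle,
\]
listed lexicographically, depends only on the sizes of the $u_i$.

Let $F$ be a $C_A$-face. After applying an automorphism we may assume that the
$h_w$ for $w\in F$ are the identity on $A$. For a single $w\in F$, the type $h_w(p)$
does not fork over $A_0$. Now release the free coordinates of $F$ one at a time.
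When coordinate $i$ is released, the subfaces given by $w(i)=0,1,2,\dots$ carry a
sequence of tuples indiscernible over $A$, and the unions of the $h_w(p)$ over these
subfaces are the corresponding instances of one partial type. By Fact
\ref{simplefacts}(2) their union still does not fork over $A_0$. So
$\bigcup_{w\in F}h_w(p)$ is consistent, and Main Claim \ref{extend} applies.
\end{proof}

\section{On NSOP${}_2$ types}\label{types}

A theory has SOP${}_2$ \cite{DzSh} if there are a formula $\varphi(x,y)$ and
tuples $e_\eta$ $(\eta\in{}^{\omega>}2)$ such that the formulae
$\varphi(x,e_\eta)$ are consistent along every branch, and any two of them with
incomparable indices are inconsistent. By \cite{Mu}, an NSOP${}_2$ theory is
NSOP${}_1$. We may therefore use Kim-independence, which we denote by $\ind$. We
need only the following properties.

\begin{Fact}\label{kim}
(Kaplan--Ramsey, \cite{KR1} for (1)--(3) and \cite{KR2} for (4)) Let $T$ be
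NSOP${}_1$. The relation $\ind$ over models of $T$ is invariant under automorphisms
and passes to subtuples. For models $K\prec K'$ and possibly infinite tuples:
\begin{description}
\item[(1)] if $\tp(a/Kb)$ is finitely satisfiable in $K$, then $a\ind_Kb$,
\item[(2)] $a\ind_Kb$ iff $b\ind_Ka$,
\item[(3)] if $a\equiv_Ka'$, $a\ind_Kb$, $a'\ind_Kb'$ and $b\ind_Kb'$, then there
is $a''$ with $a''\equiv_{Kb}a$, $a''\equiv_{Kb'}a'$ and $a''\ind_Kbb'$,
\item[(4)] if $a\ind_KK'$ and $a\ind_{K'}b$, then $a\ind_KK'b$.
\end{description}
\end{Fact}

Arbitrary indiscernible sequences will no longer do, so we have to build special
arrays. They will depend only on $M$ and the cut. This is why they can serve all
types of all reducts at the same time.

\begin{Claim}\label{line}
Suppose that $K\prec\CC$, that $a<b$, and that no set definable over $K$ splits
$[a,b]$. Let $e$ be a possibly infinite tuple containing $a$ and $b$.
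\underline{Then} there are $e_l\equiv_Ke$ $(l<\omega)$ such that each
$\tp(e_l/Ke_0\dots e_{l-1})$ is finitely satisfiable in $K$, and the copies of
$[a,b]$ given by the $e_l$ are pairwise disjoint.
\end{Claim}

\begin{proof}
No $k\in K$ lies in $[a,b]$, since otherwise $\{z:\,z\le k\}$ or $\{z:\,z<k\}$ would
split $[a,b]$. We claim that every $\psi(x,y)\in\tp(ab/K)$ which implies $x<y$ has a
solution $(a',b')$ in $K$ with $[a',b']\cap[a,b]=\emptyset$.

If not, every solution in $K$ satisfies $a'<a<b<b'$. So $K$, and hence $\CC$,
satisfies
\[
\forall x,y,x',y'\,[\psi(x,y)\wedge\psi(x',y')\rightarrow x<y'].
\]
Then $\{z:\,\exists x,y\,(\psi(x,y)\wedge z\le x)\}$ is definable over $K$ and
splits $[a,b]$, a contradiction.

Quantifying out the other variables, we see that every formula of $\tp(e/K)$ has a
solution in $K$ whose interval is disjoint from $[a,b]$. Hence $\tp(e/K)$ extends to
a global type $r$ that is finitely satisfiable in $K$ and says that its interval is
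disjoint from $[a,b]$. Being $K$-invariant, $r$ says the same of every conjugate of
$[a,b]$ over $K$. Let $e_l$ realise $r\rest Ke_0\dots e_{l-1}$.
\end{proof}

For the rest of the section let $T^\ast$, $M$ and $\bar J$ be as in Main Theorem
\ref{main}. Write $M$ as the union of a continuous elementary chain
$\langle M_i:\,i<\kappa\rangle$ of models of size $<\kappa$. Let $C$ be the club of
limit ordinals $\delta$ such that $a_j,b_j\in M_\delta$ for all $j<\delta$, and every
set definable over $M_\delta$ fails to split some $J_j$ with $j<\delta$. For
$\delta\in C$, no set definable over $M_\delta$ splits $J_\delta$.

\begin{Claim}\label{tree}
For every $\bar\delta$ from $C$ there are elementary embeddings $h_w:M\to\CC$
$(w\in{}^n\omega)$ such that for all $i<n$ and $\eta\in{}^i\omega$:
\begin{description}
\item[($\alpha$)] the $h_w$ with $w\supseteq\eta$ agree on $M_{\delta_i}$; call the
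common image of this model $K_\eta$,
\item[($\beta$)] if $w,v\supseteq\eta$ and $w(i)\neq v(i)$, then
$h_w(J_{\delta_i})\cap h_v(J_{\delta_i})=\emptyset$,
\item[($\gamma$)] letting
$D_l=\bigcup\{h_w(M):\,w\supseteq\eta^\frown\langle l\rangle\}$, the type of $D_l$
over $K_\eta\cup\bigcup_{k<l}D_k$ is finitely satisfiable in $K_\eta$.
\end{description}
In particular, $(M,\langle M_\delta:\,\delta\in C\rangle)$ is a frame.
\end{Claim}

\begin{proof}
We use induction on $n\ge1$, requiring also that every $h_w$ is the identity on
$M_{\delta_0}$. If $n>1$, let $\langle g_v:\,v\in{}^{n-1}\omega\rangle$ be the family
for $\delta_1,\dots,\delta_{n-1}$. If $n=1$, let $g_{\langle\rangle}$ be the identity
on $M$. In both cases every $g_v$ fixes $M_{\delta_0}$ pointwise and fixes the
endpoints of $J_{\delta_0}$.

Apply Claim \ref{line} to $M_{\delta_0}$, $J_{\delta_0}$ and an enumeration $e$ of
$\bigcup_vg_v(M)$. Let $f_l$ be the elementary map over $M_{\delta_0}$ taking $e$ to
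$e_l$, and put $h_{\langle l\rangle^\frown v}=f_l\circ g_v$. The requirements for
$i=0$ hold by the choice of the $e_l$. Those for $i>0$ hold because each $f_l$ is
elementary.
\end{proof}

\begin{MainClaim}\label{faces}
Let $M^T$ be an NSOP${}_2$ reduct of $M$ and let $p$ be a complete type over $M^T$.
\underline{Then} there is a club $C_p\subseteq C$ such that for every $\bar\delta$
from $C$, every family as in Claim \ref{tree} and every $C_p$-face $F$, the set
$\bigcup_{w\in F}h_w(p)$ is consistent.
\end{MainClaim}

\begin{proof}
Types and independence in this proof are those of $T$.

{\bf Stage A}. We choose the club by the heir argument for local character, see
\cite{KRS}. Let $C_p\subseteq C$ be a club of $\delta$ such that $M_\delta$ contains
the parameters of the interpretation and, for every formula $\psi(x,y)$ over
$M_\delta^T$, if $\psi(x,d)\in p$ for some $d$, then $\psi(x,d')\in p$ for some $d'$
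in $M_\delta^T$. If $c$ realises $p$ and $\delta\in C_p$, then
$\tp(M^T/M_\delta^Tc)$ is finitely satisfiable in $M_\delta^T$. By Fact
\ref{kim}(1) and (2),
\begin{equation*}
c\ind_{M_\delta^T}M^T.\tag{$\ast\ast$}
\end{equation*}

{\bf Stage B}. Fix $\bar\delta$, the family and $F$, and let
$u=\{i<n:\,\delta_i\in C_p\}$. If $u=\emptyset$ then $F$ is a single point and there
is nothing to prove. Otherwise, by $(\alpha)$ and after applying an automorphism, we
may assume that the $h_w$ for $w\in F$ fix the parameters of the interpretation. They
then induce elementary embeddings of $M^T$ into $\CC^T$. By compactness we may fix
$0<m<\omega$ and replace $F$ by the set of $w\in F$ with $w(i)<m$ for all $i\in u$.

For $i\in u$, call a set $G$ an {\em $i$-block} if it is a class of the relation
$w\rest i=v\rest i$ on $F$. For such $G$ put
\[
B_G=\bigcup_{w\in G}h_w(M^T),\qquad K_G=h_w(M_{\delta_i}^T)\mbox{ for any }w\in G.
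\]
We prove by downward induction on $i\in u$ that for every $i$-block $G$
\begin{quote}
there is a realisation $c$ of $\bigcup_{w\in G}h_w(p)$ with $c\ind_{K_G}B_G$.
\end{quote}
For $i=\min u$ the only block is $F$, so this suffices.

Let $G$ be an $i$-block and let $K=K_G$. For $l<m$ put $G_l=\{w\in G:\,w(i)=l\}$ and
$B_l=\bigcup_{w\in G_l}h_w(M^T)$. We first find a realisation $c_l$ of
$\bigcup_{w\in G_l}h_w(p)$ with $c_l\ind_KB_l$.

If $i=\max u$, then $G_l$ is a single point and we use $(\ast\ast)$. Otherwise $G_l$
is a $j$-block, where $j$ is the next element of $u$. Let $K'=K_{G_l}$, so
$K\prec K'$. The induction hypothesis gives a realisation $c_l$ with
$c_l\ind_{K'}B_l$. For any $w\in G_l$ the tuple $c_l$ realises $h_w(p)$, and
$K'\subseteq h_w(M^T)$. So $(\ast\ast)$ for $\delta_i$ gives $c_l\ind_KK'$. By Fact
\ref{kim}(4) we have $c_l\ind_KB_l$.

By $(\alpha)$, all the $c_l$ have the same type over $K$. Finite satisfiability
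passes to the reduct, so $(\gamma)$ and Fact \ref{kim}(1) give
$B_l\ind_K\bigcup_{k<l}B_k$. Applying Fact \ref{kim}(3) $m-1$ times, we obtain $c$
with $c\equiv_{KB_l}c_l$ for all $l<m$ and $c\ind_KB_G$, as required.
\end{proof}

\section{$\tri^\ast$-maximality revisited}\label{revisited}

\begin{proof}[Proof of Main Theorem \ref{main}]
By Claim \ref{tree}, $M$ is a frame. Consider all pairs consisting of an NSOP${}_2$
reduct $M^T$ and a complete type $p$ over it, and attach to each pair the club $C_p$
of Main Claim \ref{faces}. For each $\bar\delta$, the array of Claim \ref{tree}
satisfies $(\ast)$ for all these pairs together. By Main Claim \ref{extend}, some
frame extending $M$ satisfies (a). By Claim \ref{saturate} it extends further to a
frame $N$ satisfying (b) and (c). The cut is undefinable in $N$ by Observation
\ref{basic}(1).
\end{proof}

The hypothesis NSOP${}_2$ in (a) cannot be weakened.

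\begin{Corollary}\label{char}
For a complete theory $T$ with $|T|<\kappa$, the following are equivalent.
\begin{description}
\item[(1)] $T$ is NSOP${}_2$.
\item[(2)] Whenever $T^\ast$, $M$ and $\bar J$ are as in Main Theorem \ref{main} and
$T^\ast$ interprets $T$, there is $N\succ M$ that realises all types over $M^T$ and
in which $\bar J$ is undefinable.
\end{description}
\end{Corollary}

\begin{proof}
By the Main Theorem, (1) implies (2). Suppose that $\varphi(x,y)$ and
$\langle e_\eta:\,\eta\in{}^{\omega>}2\rangle$ witness SOP${}_2$ in a model of $T$.
Choose rational intervals $[a(\eta),b(\eta)]$ so that the intervals of the two
successors of a node are disjoint and lie strictly inside the interval of that node.
Expand the model by copies of the tree and of the rational order, by the functions
$\eta\mapsto e_\eta,a(\eta),b(\eta)$, and by Skolem functions. Let $T^\ast$ be the
resulting theory.

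In models of $T^\ast$, every chain of nodes has, by compactness, two proper upper
bounds with disjoint intervals. So the proof of Claim \ref{exist} gives a model $M$
of size $\kappa$ and an increasing sequence of nodes $\langle t_i:\,i<\kappa\rangle$
in $M$ whose intervals form an undefinable cut. The set
$\{\varphi(x,e_{t_i}):\,i<\kappa\}$ is a type over $M^T$. If $c$ realises it, then
every node $t$ with $\varphi(c,e_t)$ is comparable with every $t_i$, and so
$a(t)<b(t_i)$. Hence
\[
\{z:\,\exists t\,(\varphi(c,e_t)\wedge z\le a(t))\}
\]
splits all the intervals of the cut, and (2) fails.
\end{proof}

Next comes the simultaneous form of Theorem \ref{old}. That theorem follows from it
on taking $I$ to be the dense linear order interpreted in a supposed witness.

\begin{Corollary}\label{gch}
Suppose that $2^\kappa=\kappa^+$. Let $T^\ast$ be any complete theory of size
$\le\kappa$ with a definable infinite linear order $I$. \underline{Then} $T^\ast$
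has a model $N$ of size $\kappa^+$ in which $I$ is not $\kappa^+$-saturated, while
every NSOP${}_2$ reduct of $N$ is $\kappa^+$-saturated. If $|T^\ast|<\kappa$, then
$N$ can also be taken $\kappa$-saturated.
\end{Corollary}

\begin{proof}
Suppose first that $|T^\ast|<\kappa$, and add Skolem functions. By Claim
\ref{exist}, any model of size $\kappa$ extends to a model $N_0$ of size $\kappa$
with an undefinable $\kappa$-cut. We build a continuous elementary chain
$\langle N_\alpha:\,\alpha<\kappa^+\rangle$ of models of size $\kappa$ in which the
cut is undefinable. This property is preserved at limits.

At a successor stage we are given either a type in an NSOP${}_2$ reduct of
$N_\alpha$, or a type of $T^\ast$ over fewer than $\kappa$ elements of $N_\alpha$.
Apply the Main Theorem to $N_\alpha$, and let $N_{\alpha+1}$ be the Skolem hull of
$N_\alpha$ and a realisation of the type in the resulting model. Up to the names of
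the symbols of the reducts, there are at most $2^\kappa=\kappa^+$ such tasks over
each $N_\alpha$. So all can be treated in $\kappa^+$ steps, and the union of the
chain is as required.

If $|T^\ast|=\kappa$, we may take its vocabulary to be relational. In a model of
size $\kappa$ choose distinct elements $d_R$, one for each symbol $R$. Let
$E_k(y,x_1,\dots,x_k)$ hold iff $y=d_R$ and $R(x_1,\dots,x_k)$ for some $k$-ary $R$.
Apply the first case, starting from the structure with the relations $E_k$ and the
order. Using the parameters $d_R$, we recover a model of $T^\ast$ from the resulting
elementary extension. Its reducts are reducts of that extension.
\end{proof}

For simple theories we need neither cardinal arithmetic nor a bound on the witness.
Let $T_{\rm ord}$ be the theory of dense linear orders without endpoints.

\begin{Corollary}\label{simple}
Let $T^\ast$ be a complete theory of any size with a definable infinite linear order
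$I$, and let $\mu$ be any cardinal. \underline{Then} $T^\ast$ has a
$\kappa$-saturated model in which $I$ is not $\kappa^+$-saturated and every simple
reduct is $\mu$-saturated.

In particular, if $T$ is countable and simple, then
$T_{\rm ord}\tri^\ast_{\aleph_2,\mu}T$ fails for every regular $\mu\ge\aleph_2$,
even if witnesses of arbitrary size are allowed.
\end{Corollary}

\begin{proof}
Add Skolem functions. By Claim \ref{saturate} and Observation \ref{basic}(1), it
suffices to find one frame. Take a linear order with intervals
$[a(\eta),b(\eta)]$ for $\eta\in{}^{\kappa>}\omega$, strictly nested along branches
and disjoint for incomparable nodes. Embed it into $I^{\CC}$ as an increasing
indiscernible sequence. Let $J_j$ be the interval of the zero sequence of length
$j+1$, let $C=\kappa$, and put
\[
N=\Sk\{a_j,b_j:\,j<\kappa\},\qquad N^\delta=\Sk\{a_j,b_j:\,j<\delta\}.
\]
Given $\bar\delta$ and $w\in{}^n\omega$, let $\rho_w\in{}^\kappa\omega$ take the
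value $w(i)$ at $\delta_i$ and $0$ elsewhere. The map sending the endpoints of $J_j$
to those of the interval of $\rho_w\rest(j+1)$ preserves the order. It therefore
extends to an elementary embedding $h_w$ of $N$, and these embeddings form a
$\bar\delta$-array. For the last assertion take $\kappa=\aleph_1$.
\end{proof}

One would like to apply clause (a) again, with $N$ in place of $M$, and so to remove
the hypothesis $2^\kappa=\kappa^+$ from Corollary \ref{gch}. Frames alone cannot do
this.

\begin{Observation}\label{limit}
If $N$ is a frame of size $>\kappa$, then some partial function from $N$ to $N$ of
size $\kappa$ is not contained in any function definable over $N$.
\end{Observation}

\begin{proof}
The set $S=\{\delta\in C:\,|N^\delta|>\kappa\}$ is stationary, because
$N=\bigcup_{\delta\in E}N^\delta$ for every club $E\subseteq C$. Choose distinct
$d_\delta\in N^\delta$ for $\delta\in S$. Suppose that a definable function sends
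each $d_\delta$ to $a_\delta$, and take $\delta\in S$ such that $N^\delta$ contains
its parameters. Then the maps of a $\langle\delta\rangle$-array agree on $a_\delta$,
although the images of $J_\delta$ are disjoint.
\end{proof}

The theory of a generic binary function is NSOP${}_1$ \cite{KrRa}, and in its
$\kappa^+$-saturated models every partial function of size $\kappa$ is contained in a
definable one. So a positive answer to the following question of \cite{MaSh2} will
need a different way of preserving the cut.

\begin{Question}
Is it provable in ZFC that every $\tri^\ast$-maximal theory has SOP${}_2$?
\end{Question}

\end{document}
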